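\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
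\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Fano manifolds with large torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective varieties of dimension $n$ and Picard number $1$ on which a torus of dimension at least $n/3+2$ acts effectively. They are projective spaces, quadrics and Grassmannians of lines or planes. The proof recovers the variety from the faces of its moment polytope. On the way we describe equivariant vector bundles of small rank on projective space, and we exclude a class of $\CC^*$-actions which imitate the Hecke correspondence for rank $2$ bundles on a curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A complete list of smooth Fano varieties of Picard number $1$ is known only up to dimension $3$. In higher dimensions one may still hope for a classification if a torus acts.

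The only toric example is $\PP^n$. S\"uss \cite{Su} proposed to study Fano varieties through actions of lower dimensional tori. He showed that $\PP^3$ and $Q^3$ are the only smooth threefolds of Picard number $1$ with an action of a two-dimensional torus. Liendo and S\"uss \cite{LS} settled complexity one in all dimensions, and Hausen, Hische and Wrobel \cite{HHW} treated a special class of actions of higher complexity. For arbitrary actions the strongest result we know is due to Ghirlanda and Hausen \cite{GH}. If $X\neq\PP^n$, then the torus has dimension at most $n/2+1$, and this value is attained exactly by quadrics of even dimension and by the Grassmannians $G(2,m)$.

We prove that this bound is followed by a gap of length about $n/6$, and we determine the varieties at the other end of the gap.

\begin{main}
Let $X$ be a smooth complex projective variety of dimension $n$ and Picard number $1$ with an effective action of a torus of dimension $r\geq n/3+2$. Then $X$ is isomorphic to $\PP^n$, $Q^n$, $G(2,m)$ or $G(3,m)$.
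\end{main}

Nothing is assumed about fixed points, isotropy groups or the Fano index. The Grassmannians $G(3,m)$ satisfy $r=n/3+2$, so the gap cannot be enlarged. For $r\geq4$ the theorem contains the result of \cite{GH} quoted above.

As in \cite{BWW} and \cite{GH} we use induction over the faces of the moment polytope. The bound $n/2+1$ rests on the splitting of normal bundles of faces. In our range these bundles need not split, so we have to identify $X$ from non-split ones. Moreover, as soon as $n\geq 2r$ all facets may have codimension $2$ in $X$, and then the induction hypothesis need not apply to any of them. We treat this case by means of rational curves.

Section~\ref{sec:faces} collects the facts on faces which we need. In section~\ref{sec:bundles} we describe equivariant bundles on projective space up to roughly twice the rank covered by the splitting theorem of Kaneyama and Klyachko.

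In section~\ref{sec:linear} we recover the Cox ring of $X$ from a face which is a projective space. Section~\ref{sec:grass} does the same for facets which are quadrics or Grassmannians.

Section~\ref{sec:hecke} is concerned with $\CC^*$-actions whose two extremal fixed components have codimension $2$. The classification is completed in section~\ref{sec:class}, and section~\ref{sec:ex} contains consequences and examples.

\section{Faces of T-varieties}
\label{sec:faces}
We work over $\CC$. An open subset is called \emph{big} if its complement has codimension at least $2$. By $G(j,m)$ we denote the Grassmannian of $j$-dimensional subspaces of $\CC^m$. The \emph{rank} of a torus action is the dimension of the torus modulo the kernel of the action. The material of this section is essentially known, cf.\ \cite{BWW,GH}.

Throughout, $X$ is a smooth projective variety of dimension $n$ and Picard number $1$ with an effective action of a torus $T$ of dimension $r\geq1$. It is uniruled, hence Fano. So it is simply connected and $\Pic X=\ZZ L$ with $L$ ample. We linearise $L$ and set
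$$R=\bigoplus_m\Gamma(X,L^m),\qquad \bar X=\spec R.$$
Since $\bar X\setminus0\to X$ is a $\CC^*$-bundle, the vertex $0$ is the only possible singularity of $\bar X$. The Cox ring $R$ is graded by the character lattice $M$ of $T\times\CC^*$. We write $\wt$ for the weight in $M$ and $\deg$ for its last coordinate. The weights span a pointed cone $\omega$, which is the cone over the $r$-dimensional moment polytope $\Pi$.

\begin{rem}
\label{rem:degree}
Embed $\bar X$ by homogeneous generators of $R$. If a coordinate axis lies in $\bar X$, then the corresponding generator has degree $1$, because $\CC^*$ acts freely on $\bar X\setminus0$. In particular, if such an embedding identifies $\bar X$ with an affine space or with the Pl\"ucker cone over $G(j,m)$, then $X\cong\PP^n$ or $X\cong G(j,m)$, respectively.
\end{rem}

Let $F$ be a face of $\Pi$, cut out by a form $\lambda=\lambda_F\in\Hom(M,\ZZ)$ which is non-negative on $\omega$. Let $R_F\subset R$ be the subring of $\lambda$-weight $0$. Then $X_F=\proj R_F$ is an extremal fixed component of the one-parameter subgroup $\lambda$. It is smooth and connected, and $T$ acts on it with rank $\dim F$ and moment polytope $F$. We also call $X_F$ a \emph{face} of $X$, and a \emph{facet} if $\dim F=r-1$. Its normal bundle is denoted by $N_F$.

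Let $U_F\subset X$ be the open set of points which flow into $X_F$. Its complement is the zero set of the elements of positive degree in $R_F$. By \cite{BB} we have $U_F=\spec_{X_F}\CA$, where $\CA$ is locally a polynomial algebra in variables of positive $\lambda$-weight. The powers of the ideal $\CA_+$ of $X_F$ filter $\CA$ with quotients $\Sym^pN_F^*$, and this filtration is finite in each $\lambda$-weight.

\begin{lem}
\label{lem:cell}
Assume $\dim X_F>0$.
\begin{enumerate}
\item $U_F$ is big, so $R=\bigoplus_m\Gamma(U_F,L^m)$. The face $X_F$ is Fano with $\Pic X_F=\ZZ L$ and Cox ring $R_F$.
\item If $\Ext^1(N_F^*,\Sym^pN_F^*)^T=0$ for all $p\geq2$, then $U_F$ is equivariantly isomorphic to the total space of $N_F$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Pic X_F=\Pic U_F$ is an infinite quotient of $\Pic X=\ZZ$. Hence it equals $\Pic X$, and the complement of $U_F$ contains no divisor. Since $X_F$ is dominated by $U_F$, it is rationally connected and therefore Fano. The sections of $\lambda$-weight $0$ on $U_F$ are those pulled back from $X_F$.

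In (2) the map $\CA_+\to N_F^*$ has an equivariant splitting, which induces an isomorphism $\Sym N_F^*\to\CA$.
\end{proof}

We call a vector bundle \emph{split} if it is a sum of line bundles. An equivariant split bundle on $X_F$ splits equivariantly, because its module of twisted sections has a homogeneous basis.

\begin{lem}
\label{lem:split}
Let $X_F\neq X$ be a face of positive dimension with split normal bundle. If $\dim X_F\geq2$ or $U_F\cong N_F$, then $X\cong\PP^n$.
\end{lem}
\begin{proof}
If $\dim X_F\geq2$, then $H^1(X_F,L^m)=0$ for all $m$ by Kodaira vanishing. So $U_F\cong N_F$ holds in both cases, and $\bar X\cong\spec R_F\times\A^c$ with $c\geq1$. Such a product has no isolated singularity. Hence $R$ is regular, and therefore a polynomial ring.
\end{proof}

In particular, let $X\not\cong\PP^n$ and let $X_F$ be a face of dimension at least $2$. Then $X_F$ is not a divisor. If it has codimension $2$, then the two weights of $\lambda_F$ on $N_F$ are equal.

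\section{Equivariant vector bundles}
\label{sec:bundles}
We start with a variant of Horrocks' restriction argument.

\begin{lem}
\label{lem:lift}
Let $V$ be the local scheme of a smooth variety at a closed point, and let $V'\subset V$ be a regular closed subscheme. Let $Z\subset V$ be a closed subset such that $Z\cap V'$ has codimension at least $3$ in $V'$. If $\CE$ is a vector bundle on $V\setminus Z$ with $H^1(V'\setminus Z,\CE|_{V'})=0$, then the modules $\Gamma(V\setminus Z,\CE)$ and $\Gamma(V'\setminus Z,\CE|_{V'})$ have the same Betti numbers over their respective local rings.
\end{lem}
\begin{proof}
By induction we may assume that $V'=\{u=0\}$ is a divisor, provided that we also prove $H^1(V\setminus Z,\CE)=0$. Since $Z$ has codimension at least $3$, the modules $H^0$ and $H^1$ of $\CE$ are finitely generated \cite[VIII.2.3]{SGA}. By assumption multiplication by $u$ is surjective on $H^1$. So $H^1=0$ by Nakayama's lemma. It follows that $\Gamma(\CE)/u\Gamma(\CE)=\Gamma(\CE|_{V'})$, and $u$ is not a zero divisor on $\Gamma(\CE)$.
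\end{proof}

\begin{defn}
A non-split vector bundle $N$ on $\PP^k$, $k\geq3$, is of \emph{cokernel type} if there is an exact sequence
$$0\to\CO(e)\to B\to N\to0$$
with $B$ split. It is of \emph{kernel type} if $N^*$ is of cokernel type.
\end{defn}

We write $H^i_*(N)=\bigoplus_mH^i(N(m))$. The sequence above corresponds to the minimal free resolution of $H^0_*(N)$, so it can be chosen equivariant if $N$ is. It also gives $H^1_*(N)=0$. Applying lemma~\ref{lem:lift} at the vertex of the affine cone, we see that a bundle is of cokernel or kernel type as soon as its restriction to a linear subspace of dimension at least $3$ is. In the same way it is split if it splits on a linear subspace of dimension at least $2$.

\begin{prop}
\label{prop:bundles}
Let $T$ act on $\PP^k$ with rank $t\geq2$, and let $N$ be an equivariant vector bundle of rank $\rho$.
\begin{enumerate}
\item If $\rho<t$, then $N$ is split \textup{(\cite{Kan,Kly,IS})}.
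\item If $t\geq3$ and $\rho\leq2t-3$, then $N$ is split, of kernel type or of cokernel type.
\end{enumerate}
\end{prop}
\begin{proof}
By restricting to a coordinate subspace $\PP^t$ with a dense orbit we may assume $k=t$. We decompose $N$ under the kernel of the action and twist the summands by characters. Then $N$ is a toric vector bundle, and (1) is Kaneyama's theorem.

For (2) we use induction on $t$ and Klyachko's description \cite{Kly}. The bundle is given by a $\rho$-dimensional vector space $E$ with $t+1$ filtrations, any $t$ of which admit a common adapted basis. It is split if all of them do. The restriction of $N$ to the $i$-th coordinate hyperplane is a direct sum of equivariant bundles, whose ranks are the dimensions of the graded pieces of the $i$-th filtration.

Assume that $N$ is not split. Then on each coordinate hyperplane one of these summands is not split. By (1) it has rank at least $t-1$. The other summands have rank at most $t-2$, so they split. Suppose that on some hyperplane the non-split summand has rank at most $\rho-2\leq2(t-1)-3$. Then $t-1\geq3$, and by induction the restriction of $N$ is of kernel or cokernel type. Hence so is $N$.

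Otherwise every filtration has at most one proper non-zero member, and this is a line or a hyperplane. A set of lines and hyperplanes has an adapted basis if and only if
\begin{itemize}
\item the lines are independent and the hyperplanes are independent,
\item each line lies outside at most one of the hyperplanes, and each hyperplane omits at most one of the lines.
\end{itemize}
The second condition holds in our case, since a violation would involve only $3\leq t$ members. So the filtrations are given by $t+1$ minimally dependent lines or by $t+1$ minimally dependent hyperplanes. After dualising we have lines $\CC v_0,\dots,\CC v_t$. Choose a complement $E'$ of their span. We filter $\CC^{t+1}\oplus E'$ with the same jumps as $E$, using the standard basis vector $e_i$ in place of $v_i$. The map $e_i\mapsto v_i$ defines a homomorphism from a split bundle of rank $\rho+1$ to $N$. It is surjective at all fixed points, hence everywhere.
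\end{proof}

\section{Linear faces}
\label{sec:linear}
In this section $X_F\cong\PP^k$ is a face with $k\geq3$, and $N=N_F$.

\begin{prop}
\label{prop:kernel}
If $N$ is of kernel type, then $X$ is a projective space or a quadric.
\end{prop}
\begin{proof}
From $0\to\CO(e)\to B\to N^*\to0$ we get exact sequences
$$0\to(\Sym^{p-1}B)(e)\to\Sym^pB\to\Sym^pN^*\to0.$$
They show that $H^1_*(\Sym^pN^*)=0$ and that $H^0_*(\Sym^pB)\to H^0_*(\Sym^pN^*)$ is surjective. So the associated graded ring of $R=H^0_*(\CA)$ is generated by $(k+1)+(n-k+1)$ homogeneous elements, and the same holds for $R$. Thus $\bar X=\{f=0\}\subset\A^{n+2}$ with an $M$-homogeneous $f$. We may assume that $0$ is a singular point. It is isolated, so the partial derivatives of $f$ form a regular sequence.

Choose a non-trivial one-parameter subgroup of $T\times\CC^*$ which fixes $f$, and let $\mu_j$ be its weights on the coordinates $z_j$. The relation $\sum\mu_jz_j\partial_jf=0$ is a combination of Koszul relations. Hence a coordinate $z_j$ with $\mu_j\neq0$ lies in the Jacobian ideal, and $f$ contains a monomial $z_jz_l$. As $\mu_l=-\mu_j\neq0$, no pure power of $z_j$ or $z_l$ occurs in $f$. By remark~\ref{rem:degree} both coordinates have degree $1$, so $\deg f=2$. Every coordinate occurs in $f$ and there are no linear terms. Therefore all coordinates have degree $1$.
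\end{proof}

For the rest of the section $N$ is of cokernel type. In this case we present $R$ as a ring of invariants of the additive group.

\begin{prop}
\label{prop:additive}
There are a polynomial ring $A$ in $n+2$ variables, graded by $M$ with homogeneous variables, and a locally nilpotent derivation $\delta$ of $A$ of some weight $-\theta$, such that
$$R=\ker\delta,\qquad 1\notin\delta(A),\qquad\lambda_F(\theta)>0,\qquad\deg\theta<0.$$
\end{prop}
\begin{proof}
The sequence $0\to N^*\to B^*\to\CO(-e)\to0$ defines a homogeneous class $0\neq\eta\in H^1(N^*(e))$. Let $\theta$ be its weight. Then $\deg\theta=e$ and $\lambda_F(\theta)>0$. The sequences
$$0\to\Sym^pN^*\to\Sym^pB^*\to(\Sym^{p-1}B^*)(-e)\to0$$
give $H^2_*(\Sym^pN^*)=0$. So $\eta$ lifts to a class of weight $\theta$ in $H^1(\CA_+(e))\subset H^1(\hat U,\CO)$, where $\hat U\subset\bar X\setminus0$ is the preimage of $U_F$. This class defines a non-trivial equivariant torsor $\hat V\to\hat U$ under the additive group, whose local fibre coordinates have weight $\theta$.

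Now $\hat V/\CC^*\to X_F$ is again locally the spectrum of a polynomial algebra with positive $\lambda_F$-weights. The conormal bundle of its zero section is the extension given by $\eta$, which is $B^*$. As $B$ is split, the proof of lemma~\ref{lem:cell}(2) gives
$$\hat V\cong(\A^{k+1}\setminus0)\times\A^{n-k+1}.$$
We set $A=\Gamma(\hat V,\CO)$ and let $\delta$ generate the additive action. Then $\ker\delta=\Gamma(\hat U,\CO)=R$. We have $1\notin\delta(A)$, since the torsor is not trivial.

For a non-constant homogeneous $a\in A$ let $p$ be maximal with $\delta^pa\neq0$. Then $\delta^pa$ is a non-constant element of $R$, and
\begin{equation}
\label{eq:weight}
\wt(a)=\wt(\delta^pa)+p\theta.
\end{equation}
The last $n-k+1$ variables have the degrees of the summands of $B$. So by adjunction along $X_F$ the Fano index of $X$ is the sum of the degrees of all variables minus $e$. If $e\geq0$, then by \eqref{eq:weight} all variables have degree at least $1$ and one of them has degree at least $1+e$. The index would be at least $n+2$, which is impossible.
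\end{proof}

We set $V=\spec A$ and consider the quotient map $\pi:V\to\bar X$. Let $G$ be a face cut out by a form $\lambda$ with $\lambda(\theta)\geq0$. By \eqref{eq:weight} all variables have non-negative $\lambda$-weight. Let $A_\lambda$ be the subring generated by those of $\lambda$-weight $0$. Then $V_\lambda=\spec A_\lambda$ is the fixed locus of $\lambda$ in $V$. There are two cases.
\begin{itemize}
\item If $\lambda(\theta)>0$, then \eqref{eq:weight} gives $A_\lambda=R_G$. So $X_G$ is a projective space.
\item If $\lambda(\theta)=0$, then $\delta$ preserves $A_\lambda$, and its kernel there is $R_G$.
\end{itemize}
The first case applies to $\lambda_F$. It shows that all elements of $A$ of weight $0\in M$ are constant.

\begin{lem}
\label{lem:smooth}
\begin{enumerate}
\item Outside $\pi^{-1}(0)$ the map $\pi$ is smooth and the vector field $\delta$ has no zeros.
\item Let $\lambda(\theta)=0$. If $X_G$ contains a face of dimension at least $2$ which is cut out by a form $\lambda'$ with $\lambda'(\theta)>0$, then $X_G$ is not a projective space.
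\end{enumerate}
\end{lem}
\begin{proof}
Consider a morphism from a smooth $(m+1)$-fold to a smooth $m$-fold. Its critical locus is defined by the maximal minors of an $m\times(m+1)$-matrix, so all its components have codimension at most $2$. If the morphism is smooth, then a non-zero vertical vector field is a section of a line bundle, so it vanishes along a divisor or nowhere. Since $V\setminus\hat V$ has codimension $k+1$, these two facts give (1).

In (2) the vertical direction $\delta$ has $\lambda$-weight $0$. So $V_\lambda\to\spec R_G$ is smooth of relative dimension $1$ outside $\pi^{-1}(0)$. The set $V_\lambda\cap\pi^{-1}(0)$ has codimension at least $3$ in $V_\lambda$, because the variables of $A_{\lambda'}\subset R_G$ vanish on it. If $\spec R_G$ were smooth, the same two facts would show that $\delta$ does not vanish at the origin. Then $\delta$ would map some variable to a non-zero element of weight $0$, contradicting $1\notin\delta(A)$.
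\end{proof}

\begin{prop}
\label{prop:cokernel}
Let $r\geq4$ and $X\not\cong\PP^n$. Assume that $X_F$ is a facet, and that every facet of $X$ is a projective space or has codimension $2$. Then $X\cong G(2,r+1)$.
\end{prop}
\begin{proof}
We call a facet $G$ positive, neutral or negative according to the sign of $\lambda_G(\theta)$. The facet $F$ is positive. Since $\deg\theta<0$ we have $\theta\notin\omega$, so there is a negative facet.

A positive and a negative facet are never adjacent. Indeed, their intersection would be cut out both by a form with $\lambda(\theta)=0$ and by a form with $\lambda'(\theta)>0$. It would give a projective space of dimension at least $r-2\geq2$, contrary to lemma~\ref{lem:smooth}(2).

By Balinski's theorem \cite{Ba} the adjacency graph of the facets of $\Pi$ stays connected if fewer than $r$ of its vertices are removed. So there are $r$ distinct neutral facets $G_1,\dots,G_r$, each adjacent to a positive one. Let $\lambda_i$ be their forms. By lemma~\ref{lem:smooth}(2) the facet $X_{G_i}$ is not a projective space, hence it has codimension $2$. By lemma~\ref{lem:smooth}(1) exactly two variables have positive $\lambda_i$-weight, and these weights are those of $N_{G_i}$. They are equal by lemma~\ref{lem:split}.

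Let $G'$ be a positive facet adjacent to $G_i$. One of the two variables, say $x_i$, belongs to $R_{G'}$, because $G'\not\subset G_i$. So $\delta x_i=0$, and the punctured $x_i$-axis avoids $\pi^{-1}(0)$. As $\delta$ does not vanish there, we find a variable $y_i$ such that $\delta y_i$ contains a power $x_i^a$ with $a\geq1$. Then $\wt(y_i)=a\wt(x_i)+\theta$. Hence $y_i$ is the second variable of positive $\lambda_i$-weight, and $a=1$. The element $\delta y_i$ has weight $\wt(x_i)$, so it lies in $R_{G'}$ and does not involve $y_i$. It is therefore divisible by $x_i$, and the quotient has weight $0$. After rescaling we have $\delta y_i=x_i$.

The pairs $\{x_i,y_i\}$ are disjoint. For if $x_i=x_j$, then $y_j$ has positive $\lambda_i$-weight, so $y_i=y_j$ and $G_i=G_j$. It follows that the $\lambda_i$ are linearly independent, and their common kernel is $\QQ\theta$. This line meets $\omega$ only in $0$, since $\theta\notin\omega$ and $\lambda_F(\theta)>0$. A further variable would have its weight in $\QQ\theta$, which contradicts \eqref{eq:weight}. Thus
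$$A=\CC[x_1,y_1,\dots,x_r,y_r],\qquad\delta=\sum x_i\,\partial/\partial y_i.$$
The kernel of $\delta$ is the ring of $\SL_2$-invariants of $r+1$ vectors. It is generated by the Pl\"ucker coordinates $x_i$ and $x_iy_j-x_jy_i$, and remark~\ref{rem:degree} applies.
\end{proof}

\section{Quadrics and Grassmannians}
\label{sec:grass}
We call $\PP^n$, $Q^n$, $G(2,m)$ and $G(3,m)$ the \emph{standard} varieties. In this section we assume that $n\leq3r-6$, and that the main theorem has been proved for actions of rank less than $r$.

\begin{lem}
\label{lem:border}
Let $X_F\cong\PP^k$ be a face with $k=\dim F\geq3$ and $q:=r-k\geq2$. Assume that $N_F=N_1\oplus\dots\oplus N_q$ with equivariant non-split bundles of rank $k$. Then $X\cong G(q+1,r+1)$.
\end{lem}
\begin{proof}
A subtorus of dimension $q$ fixes $X_F$ pointwise. By proposition~\ref{prop:bundles}(1) it acts on each $N_i$ by a single character. These $q$ characters are independent, since the action on $X$ is effective. So lemma~\ref{lem:cell}(2) applies for weight reasons and $U_F\cong N_F$. For every $I\subset\{1,\dots,q\}$ the closure $X_I$ of $\bigoplus_{i\in I}N_i$ is a face, on which $T$ acts with rank $k+|I|$.

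The face $X_{\{i\}}$ has dimension $2k\leq3(k+1)-6$, so it is standard. Comparing dimension and rank and using that $N_i$ is not split, we see that it is $Q^{2k}$ or $G(2,k+2)$. Accordingly $N_i$ is $\Omega_{\PP^k}(2)$ or $T_{\PP^k}(-1)$. The total space of $T_{\PP^k}(-1)^{\oplus q}$ is also a big open subset of $G(q+1,q+k+1)$. Hence, if only the second bundle occurs, then $X$ has the same graded Cox ring as this Grassmannian.

It remains to exclude $N_1=\Omega_{\PP^k}(2)$. We use coordinates $x,y,z\in\A^{k+1}$. If $N_2=\Omega_{\PP^k}(2)$, then the Cox ring of $X_{\{1,2\}}$ is the ring of functions on $\{x\neq0,\ x\cdot z=x\cdot y=0\}$. If $N_2=T_{\PP^k}(-1)$, it consists of the functions on $\{x\neq0,\ x\cdot z=0\}$ which are invariant under $y\mapsto y+sx$. We invert $z_0$ and eliminate $x_0$. In the first case we replace $y_i$ by $y_i-y_0z_i/z_0$ for $i\geq1$, and in the second case we replace $y_0$ by the invariant $y\cdot z$. We obtain the product of a smooth variety of positive dimension with the cone over $Q^{2k-2}$ or $G(2,k+1)$, respectively. Its singularities are not isolated, a contradiction.
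\end{proof}

\begin{prop}
\label{prop:quadric}
If a facet $X_G$ of codimension at least $3$ is a quadric, then $X$ is standard.
\end{prop}
\begin{proof}
Let $X_G=Q^e$. Then $2r-4\leq e\leq3r-9$, so $r\geq5$ and $n-e\leq r-2$. Let $F$ be a facet of $G$. The weights of $T$ on $\CC^{e+2}$ are centrally symmetric, and the weight spaces belonging to $F$ span an isotropic subspace. So $X_F$ is a linear space $\PP^k\subset Q^e$ with $k\geq r-2$. Its normal bundle in $Q^e$ is the kernel of $\CO(1)^{e+1-k}\to\CO(2)$, and $N_F$ is the direct sum of this bundle and $N_G|_{X_F}$.

If the second summand is split, we apply proposition~\ref{prop:kernel}. Otherwise proposition~\ref{prop:bundles}(1) gives $n-e=r-2$. Then $e=2r-4$ and $k=r-2$, and lemma~\ref{lem:border} applies with $q=2$.
\end{proof}

\begin{prop}
\label{prop:grass}
If a facet $X_G$ of codimension $s\geq3$ is isomorphic to $G(j,m)$ with $j\in\{2,3\}$ and $m\geq j+3$, then $X$ is standard.
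\end{prop}
\begin{proof}
We have $m\geq r$. For $j=2$ we get $s\leq r-2-2(m-r)$, and for $j=3$ we get $m=r\geq6$ and $s=3$. In both cases $s\leq r-j$, and equality implies $m=r$. After passing to a finite cover we let $T$ act on $\CC^m$.

For an invariant subspace $W\subset\CC^m$ of dimension $j-1$ consider $\PP_W=\PP(\CC^m/W)\subset X_G$. The action on it has rank at least $r-j$. Suppose that $N_G$ does not split on some $\PP_W$. Then $s=r-j$ and $m=r$ by proposition~\ref{prop:bundles}(1). So $T$ acts on $X_G$ as a maximal torus, and $\PP_W\cong\PP^s$ is a face with normal bundle $T_{\PP^s}(-1)^{\oplus(j-1)}\oplus N_G|_{\PP_W}$. Now lemma~\ref{lem:border} applies with $q=j$. It gives $G(3,r+1)$ for $j=2$, and $G(4,7)\cong G(3,7)$ for $j=3$. From now on we assume that $N_G$ splits on all $\PP_W$.

\textit{Step 1.}
Let $V=\Hom(\CC^j,\CC^m)$, and let $V^\circ$ be the set of injective maps. We pull $N_G$ back to $V^\circ$ and extend it to a reflexive $\GL_j\times T$-equivariant sheaf $\CE$ on $V$. We claim that $\CE$ is locally free.

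Otherwise let $t<j$ be the largest rank of a point at which $\CE$ is not free. The images of such points of rank $t$ form a closed invariant subset of $G(t,m)$. So one of them, say $h$, has an invariant image $W$. Let $W'$ be an invariant complement of $W$, and choose a complement of $K=\ker h$. The slice $h+\Hom(K,W')$ has dimension at least $4$ and meets the locus of rank $\leq t$ only in $h$. On the punctured slice $\CE$ descends to a vector bundle on $\PP(\Hom(K,W'))$.

For $t=j-1$ this bundle is $N_G|_{\PP_W}$. For $t<j-1$ it is equivariant for a torus in the stabiliser of $h$ which acts with rank at least $(r-1-t)+(j-t-1)>s$. In both cases it is split. By lemma~\ref{lem:lift} the sheaf $\CE$ is free at $h$, which proves the claim.

The scalars in $\GL_j$ contract $V$ to the origin. So $\CE=E\otimes\CO_V$ for a representation $E$ of dimension $s$. Since $H^1(V^\circ,\CO)=0$, lemma~\ref{lem:cell} gives
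$$U_G\cong(V^\circ\times E)/\GL_j,\qquad R=\CC[V\oplus E]^{\SL_j}.$$

\textit{Step 2.}
If the $\SL_j$-module $E$ is a sum of copies of $(\CC^j)^*$, then $X\cong G(j,m')$ for some $m'$ by remark~\ref{rem:degree}. Otherwise we find a non-zero closed orbit in $V\oplus E$ with stabiliser $H$ as follows.
\begin{enumerate}
\item If $E$ has a trivial summand, we take a vector in it. Then $H=\SL_j$.
\item If $j=2$ and $E$ contains the binary forms of degree $p\geq2$, we take $e_1^p+e_2^p$. Then $H$ is $\CC^*$ or a non-trivial finite group.
\item If $j=3$ and $E=\CC^3$, we take a vector in $E$ and a covector in one summand of $V$ with pairing $1$. Then $H=\SL_2$.
\end{enumerate}
The slice representation has a direct summand $V'$, namely $V$ in the first two cases and $(\CC^2)^{m-1}$ in the third. The quotient $V'/\!/H$ is a Pl\"ucker cone, a Segre cone or an isolated quotient singularity, and in each case it is singular. It is a retract of the quotient of the slice, which is therefore singular as well. By Luna's slice theorem \cite{Lu} the cone $\bar X$ is singular away from its vertex, a contradiction.
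\end{proof}

\section{Hecke actions}
\label{sec:hecke}
Let $Z$ be a smooth projective variety of Picard number $1$ with a $\CC^*$-action. We assume that its two extremal fixed components $X_0$ and $X_1$ have dimension $d=\dim Z-2\geq2$. We further assume that $\CC^*$ acts on their normal bundles $E_0$ and $E_1$ with the single weights $1$ and $-1$, respectively.

A \emph{rational curve} is a non-constant map from $\PP^1$. Degrees of curves in $Z$ and $X_j$ are taken with respect to $-K_Z$. We use the basic facts on free curves from \cite[II.3]{Ko}. In particular, all rational curves of bounded degree through a general point are free, and a general deformation of a free curve avoids any given closed set of codimension $2$.

\subsection{The two rulings}
By lemma~\ref{lem:cell} the open cells $U_j$ of the $X_j$ are big and isomorphic to the bundles $E_j$. Let $p_j:Y_j\to X_j$ be the $\PP^1$-bundle of lines in $E_j$. Then
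$$Y=(U_0\cap U_1)/\CC^*$$
is a big open subset of both $Y_0$ and $Y_1$, cf.\ \cite{ORSW}. In particular it is simply connected. We set $B_j=Y_j\setminus Y$. For dimension reasons a general fibre $f_j$ of $p_j$ lies in $Y$.

Let $\xi$ be the class of $\CO_{Y_0}(1)$. On $Y$ the bundle $\CO_{Y_1}(1)$ has class $-\xi$, so $\xi\cdot f_0=1$ and $\xi\cdot f_1=-1$. The weights of $-K_Z$ at $X_0$ and $X_1$ differ by $4$. For $H_j=p_j^*(-K_Z|_{X_j})$ this gives
$$H_1=H_0+4\xi.$$
We have $\Pic Y=H^2(Y,\ZZ)=\ZZ\,p_0^*L\oplus\ZZ\xi$, and a class is determined by its degrees on $f_0$ and $f_1$. Consequently \emph{every prime divisor of $Y$ dominates $X_0$ or $X_1$}.

For $m\gg0$ the sections of $-mK_Z$ with the extremal weight of $X_j$ define the projection $U_j\to X_j$, and their base locus is $Z\setminus U_j$. So the rational map $p_1:Y_0\dashrightarrow X_1$ is given by sections of $mH_1$ with base locus $B_0$. For a rational curve $\sigma$ in $Y_0$ which meets $Y$ we obtain
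\begin{equation}
\label{eq:drop}
0\leq\deg(p_1\sigma)\leq H_1\cdot\sigma,\quad\text{with equality on the right iff }\sigma\subset Y.
\end{equation}
Here and below all statements remain true with the indices interchanged and $\xi$ replaced by $-\xi$.

\begin{lem}
\label{lem:unique}
No irreducible family of rational curves $\gamma$ in $X_0$ with $-K_{X_0}\cdot\gamma=2$ has exactly one member through a general point.
\end{lem}
\begin{proof}
A general member would be free with trivial normal bundle. After shrinking the base, which has dimension $d-1\geq1$, the evaluation map would be \'etale and birational, hence an open immersion. A general member would then be disjoint from the closure of a divisor swept out by other members. This contradicts $\Pic X_0=\ZZ$.
\end{proof}

\begin{lem}
\label{lem:triangle}
We have $p_0^*(\det E_0)\cdot f_1\neq2$.
\end{lem}
\begin{proof}
Assume the contrary and let $\gamma=p_0|_{f_1}$. Then $-K_{X_0}\cdot\gamma=2$. The bundle $\gamma^*E_0$ has degree $2$, and its tautological subbundle has degree $1$, so it is $\CO(1)^{\oplus2}$. The constant sections of its projectivisation have the class of $f_1$. By \eqref{eq:drop} those which meet $Y$ are fibres of $p_1$. Hence all fibres of $p_1$ meeting a general $f_0$ have the same image in $X_0$. This contradicts lemma~\ref{lem:unique}.
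\end{proof}

Let $K=\CC(Y)$ and $K_j=\CC(X_j)\subset K$. We write $\Gal$ for absolute Galois groups.

\begin{lem}
\label{lem:galois}
For $j=0,1$ let $I_j$ be a finite $\Gal(K_j)$-set. If $I_0\cong I_1$ as $\Gal(K)$-sets, then both actions are trivial.
\end{lem}
\begin{proof}
Each prime divisor of $Y$ dominates some $X_j$, so its inertia group acts trivially on $I_j$. By purity the action of $\Gal(K)$ factors through $\pi_1(Y)=1$. Finally, the maps $\Gal(K)\to\Gal(K_j)$ are surjective.
\end{proof}

\begin{defn}
An action as above is a \emph{Hecke action} if $\det E_0$ and $\det E_1$ are trivial. In this case $K_Z|_{X_j}=K_{X_j}$.
\end{defn}

The name refers to the Hecke correspondence of Narasimhan and Ramanan \cite{NR} between moduli spaces of rank $2$ bundles of even and odd degree on a curve, which has the same numerical properties. There the Hecke curves through a general bundle are parametrised by the ruled surface of that bundle, see \cite{HR}. We shall construct such a ruled surface from the action alone, and use it to prove the following result.

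\begin{thm}
\label{thm:hecke}
If $Z$ carries a Hecke action, then $X_0$ and $X_1$ cannot both carry Hecke actions.
\end{thm}

\subsection{Curves of small degree}
From now on the action on $Z$ is a Hecke action.

\begin{lem}
\label{lem:small}
Let $\gamma$ be a rational curve of degree at most $4$ through a general point of $X_0$.
\begin{enumerate}
\item Either $\gamma^*E_0$ is trivial, or $\gamma$ is the restriction of $p_0$ to a fibre of $p_1$ which lies in $Y$. In the second case this fibre is the unique negative section of $\PP(\gamma^*E_0)$.
\item We have $\deg\gamma\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma^*E_0=\CO(s)\oplus\CO(-s)$ with $s>0$. The negative section $\sigma$ meets $Y$, because $f_0\subset Y$. It satisfies $\xi\cdot\sigma=-s$ and $H_1\cdot\sigma=\deg\gamma-4s$. By \eqref{eq:drop} we get $\deg\gamma=4$ and $s=1$, and $\sigma$ lies in $Y$ and is contracted by $p_1$. This proves (1).

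For (2) we have to exclude degree $2$. Let $y$ be the geometric generic point of $Y$. Let $I_j$ be the finite set of pointed rational curves of degree $2$ through $p_j(y)$. For $\gamma\in I_0$ let $\sigma$ be the constant section of $\PP(\gamma^*E_0)$ through $y$. It has $\xi\cdot\sigma=0$, so it does not lie in $f_1$. Thus $p_1\sigma$ is a free curve, of degree at most $2$ by \eqref{eq:drop}. It follows that its degree is $2$, that $\sigma\subset Y$, and that $\sigma$ is the constant section over $p_1\sigma$. We obtain a $\Gal(K)$-equivariant bijection $I_0\cong I_1$. By lemma~\ref{lem:galois} every element of $I_0$ is defined over $K_0$. So $I_0$ is empty by lemma~\ref{lem:unique}.
\end{proof}

\begin{lem}
\label{lem:big}
There is a big open subset $Z'\subset Z$ with the following properties.
\begin{enumerate}
\item Every rational curve of degree at most $3$ which meets $Z'$ is free of degree $3$.
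\item A vector bundle on $Z$ which is trivial on all such curves through a general point is trivial on all of them.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z'$ be the union of the preimages in $U_0$ and $U_1$ of sufficiently small dense open subsets of $X_0$ and $X_1$. It is big, because every prime divisor of $Y$ dominates some $X_j$.

Let $\tilde\gamma$ have degree at most $3$ and meet the fibre $E_{0,x}$ over a general point $x$. Since $p_0^{-1}(x)\subset Y$, the inclusion of this fibre extends to a morphism $\PP^2\to Z$, which pulls $-K_Z$ back to $\CO(4)$. So the projection $\gamma$ of $\tilde\gamma$ to $X_0$ is not constant. We have $3\leq\deg\gamma\leq\deg\tilde\gamma$, and equality on the right means $\tilde\gamma\subset U_0$. Thus $\tilde\gamma$ has degree $3$, and $\tilde\gamma^*T_Z$ is an extension of $\gamma^*T_{X_0}$ by the trivial bundle $\gamma^*E_0$. This proves (1).

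By (1) the space of pointed stable maps of genus $0$ and degree $3$ is smooth and proper over $Z'$, and all its members there are irreducible. As $Z'$ is simply connected, every component of this space has irreducible fibres. On such a component the locus where the bundle is not trivial is empty or a divisor. It does not dominate $Z'$, so in the second case it is the preimage of a divisor $D\subset Z'$. A general curve of the family lies in $Z'$ and meets $D$, since $\Pic Z=\ZZ$. Moving the marked point into $D$ shows that the bundle is not trivial on a general curve, a contradiction.
\end{proof}

For the rest of the section we assume that $X_0$ and $X_1$ carry Hecke actions, too. Let $X_j'\subset X_j$ be the big open subsets given by lemma~\ref{lem:big}.

\begin{lem}
\label{lem:codim}
The set $p_j(B_j)$ has codimension at least $2$ in $X_j$.
\end{lem}
\begin{proof}
Assume that a component $B$ of $B_0$ maps onto a divisor. Since $\dim B\leq d-1$, it does so generically finitely. Let $z\in U_0$ represent a general point of $B$, and set $w=\lim_{t\to\infty}t\cdot z$. This fixed point lies neither in $X_0$ nor in $X_1$. So the weight of $-K_Z$ at $w$ differs from that at $X_0$ by some $\mu\in\{1,2,3\}$.

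The points with limit $w$ for $t\to\infty$ form an affine space $\A^\nu$ with a linear action of negative weights. The opposite cell of the fixed component of $w$ has codimension $\nu$ and avoids $U_0$, so $\nu\geq2$. Hence there is a point $z'\in\A^\nu\cap U_0$ outside the orbit of $z$. Let $\CC^*$ act on $\A^2$ with weight $-1$, and choose an equivariant map $\varphi:\A^2\to\A^\nu$ with $\varphi(1,0)=z$ and $\varphi(0,1)=z'$. It induces a rational curve in $B_0$ through a general point of $B$. This curve lies in $B$, and its projection $\gamma$ is a rational curve which meets $X_0'$.

The sections of $-mK_Z$ which define $U_0\to X_0$ pull back to binary forms of degree $m\mu$. So $\deg\gamma\leq\mu$, with equality only if $\varphi(\A^2\setminus0)\subset U_0$. Lemma~\ref{lem:big}(1) for $X_0$ forces $\deg\gamma=\mu=3$. Then $\varphi$ is a non-zero section of $(\gamma^*E_0)(-1)$. But $\gamma^*E_0$ is trivial by lemmas~\ref{lem:small}(1) and \ref{lem:big}(2).
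\end{proof}

\subsection{The ruled surface}
The closed sets $\Sigma_j=(X_j\setminus X_j')\cup p_j(B_j)$ have codimension at least $2$. We choose dense open subsets $X_j^\circ\subset X_j\setminus\Sigma_j$ whose points $x$ satisfy the following conditions.
\begin{itemize}
\item All rational curves of degree at most $4$ through $x$ are free, and lemma~\ref{lem:small} holds for them.
\item The fibre $p_j^{-1}(x)$ avoids $p_{1-j}^{-1}(\Sigma_{1-j})$.
\item Only finitely many pointed curves of degree $3$ through $x$ meet $\Sigma_j$.
\end{itemize}
The last condition can be achieved because the curves of degree $3$ through a general point form a family of dimension at most $1$, and general free curves avoid $\Sigma_j$.

\begin{proof}[Proof of theorem~\ref{thm:hecke}]
Let $y\in Y$ be any geometric point with $x_j:=p_j(y)\in X_j^\circ$ for both $j$. We write $f_j(w)$ for the fibre of $p_j$ through a point $w$, and $f_j=f_j(y)$. Let $S_j$ be the space of pointed rational curves of degree $4$ through $x_j$. These curves are free and birational onto their images, so $S_j$ is a smooth surface.

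\textit{Step 1: a common blow-up of $S_0$ and $S_1$.}
Consider pointed stable maps of genus $0$ and class $f_0+f_1$ to $Y$ which send the marked point to $y$. Let $S$ consist of the irreducible ones and of the two families
$$D_0=\{f_0\cup f_1(w)\mid w\in f_0\},\qquad D_1=\{f_1\cup f_0(w)\mid w\in f_1\}.$$
All these fibres lie in $Y$ by the choice of $X_j^\circ$. The two families meet in the map with $w=y$, whose marked point lies on a contracted component. The set $S$ is open in the space of such stable maps.

An irreducible member has $\xi$-degree $0$. For $s>0$ the bundle $\CO(s)\oplus\CO(-s)$ has no line subbundle of degree $0$. So this member is the constant section through $y$ over a curve $\gamma\in S_0$ with trivial $\gamma^*E_0$. In particular $T_Y$ is globally generated on every component of every member of $S$. Hence $S$ is a smooth surface, on which $D_0\cong f_0$ and $D_1\cong f_1$ meet transversally.

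The normal bundle of $D_0$ is the tensor product of the two tangent lines at the node. The branch $f_0$ contributes degree $2-1$, since the node collides once with the marked point. The other branch contributes $T_{Y/X_1}\cdot f_0=-2$. Therefore $D_0^2=-1$, and likewise $D_1^2=-1$.

Composition with $p_0$ gives a morphism $S\to S_0$ which contracts $D_1$. By lemma~\ref{lem:small}(1) it maps $D_0$ bijectively onto the set of those $\gamma$ for which $\gamma^*E_0$ is not trivial. It maps the irreducible members injectively into the complement of this set. We show that it is surjective.

Let $\gamma^*E_0$ be trivial, and let $\sigma$ be the constant section through $y$. Suppose $\sigma\not\subset Y$. The map $p_1\sigma$ is not constant, as $\xi\cdot\sigma=0$. By \eqref{eq:drop} and lemma~\ref{lem:small} it has degree $3$, and $E_1$ is trivial on it. The transform of $\sigma$ in $Y_1$ meets $B_1$. Let $\tau$ be the constant section over $p_1\sigma$ through such a point of $B_1$. It meets $f_1$, and \eqref{eq:drop} gives $\deg(p_0\tau)<3$. As $p_0\tau$ passes through a point of $p_0(f_1)\subset X_0\setminus\Sigma_0$, it is constant by lemma~\ref{lem:big}(1). But the fibre of $p_0$ over this point lies in $Y$. So $\tau\subset Y$, which is a contradiction.

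Thus $S\to S_0$ is the blow-down of $D_1$, and $S\to S_1$ is the blow-down of $D_0$. We replace the three surfaces by the connected components which contain these curves or their images.

The image of $D_0$ in $S_0$ is a smooth rational curve of self-intersection $0$. Hence it is a fibre of a ruling of any smooth compactification of $S_0$. We get compatible morphisms from $S$, $S_0$ and $S_1$ to a smooth projective curve $C$, with a distinguished point $c$ below $D_0\cup D_1$. The fibre of $S_j$ over $c$ is identified with $f_j$. One passes from $S_1$ to $S_0$ by the elementary transformation with centre $y\in f_1$.

\textit{Step 2: the map $S_0\to C$ is surjective.}
Choose a smooth compactification of $S_0$ which maps to the space of stable maps. Every curve through $x_0$ has degree at least $3$. So a boundary point corresponds to a pointed curve of degree $3$ through $x_0$ with a curve of degree $1$ attached. The latter lies in $\Sigma_0$ by lemma~\ref{lem:big}(1). Hence only finitely many pointed components occur on the boundary. If a whole fibre were contained in the boundary, the cotangent line at the marked point would have degree $0$ on it. But on the fibre over $c$ this line bundle has degree $-T_{Y/X_1}\cdot f_0=2$.

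\textit{Step 3: a family of $\PP^1$-bundles.}
The boundary curves of a smooth compactification of $S_j$ avoid the fibre over $c$, so they lie in fibres. By step 2 they contain no whole fibre, and their intersection matrix is negative definite. Contracting them and resolving minimally gives a canonical smooth compactification of $S_j$. Let $I_j$ be the finite non-empty set of $\PP^1$-bundles over $C$ which are obtained from it by contracting components of fibres. The elementary transformation at $y$ gives a bijection $I_0\cong I_1$.

We apply this to the generic point $y$. The surface $S_j$ and its ruling are defined over $K_j$, so $I_j$ is a $\Gal(K_j)$-set. By lemma~\ref{lem:galois} the actions are trivial, and two corresponding elements descend to $K_0$ and $K_1$. After shrinking $X_j^\circ$ they give smooth families of pointed curves $(C_j,c)\to X_j^\circ$ and $\PP^1$-bundles $P_j\to C_j$, which are fibrewise birational to the surfaces $S_j$. An elementary transformation changes the parity of the degree of a ruled surface. So by symmetry we may assume that the ruled surfaces in $P_0$ have even degree.

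Over $p_0^{-1}(X_0^\circ)$ we take the pull-back of $(C_0,c,P_0)$. Over $p_1^{-1}(X_1^\circ)$ we take the pull-back of $(C_1,c,P_1)$ and apply the elementary transformation with the tautological centre $y$. These two families are isomorphic over the generic point of $Y$. Step 1 works in families over the whole intersection of the two open sets, so this isomorphism is birational on every fibre there.

Consider the local ring of a prime divisor of the intersection. Over it the two families of curves are regular proper surfaces which are isomorphic in codimension $1$, so they are isomorphic. The isomorphism of $\PP^1$-bundles is defined outside codimension $2$ on this surface, and it extends because $\mathrm{PGL}_2$ is affine. Now recall that every prime divisor of $Y$ meets one of the two open sets. Therefore the families glue to
$$\mathcal P\to\mathcal C\to Y^\flat$$
over a big open subset $Y^\flat\subset Y$. Here $\mathcal C$ is a smooth proper family of curves with a section $c$, and $\mathcal P$ is a $\PP^1$-bundle. The pointed curve is constant along general fibres $f_0$ and $f_1$, so the normal bundle of $c$ has trivial Chern class.

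\textit{Step 4: a class of degree one.}
The discriminant $4c_2-c_1^2$ of a rank $2$ bundle is the second Chern class of its adjoint bundle, so it is defined for $\mathcal P$. Let $\kappa\in H^2(Y^\flat,\ZZ)=H^2(Y,\ZZ)$ be its integral over the fibres of $\mathcal C$.

Along $f_0$ the family is constant, so $\kappa\cdot f_0=0$. Over $f_1$ it is the projectivisation of the kernel of a surjection
$$\CE\boxtimes\CO_{\PP^1}\to\CO_{\{c\}\times\PP^1}(1)$$
on $C\times\PP^1$, for a rank $2$ bundle $\CE$ on $C$. This kernel has $c_1^2=0$ and $c_2=1$. So $\kappa\cdot f_1=4$.

We claim that $\kappa$ is divisible by $4$. As $Y^\flat$ is simply connected, it suffices to evaluate $\kappa$ on maps from the $2$-sphere. The pull-back of $\mathcal C$ along such a map is a closed $4$-manifold with fundamental group $\pi_1(C)$. Its third cohomology is torsion free, so $\mathcal P$ comes from a topological rank $2$ bundle. Its second cohomology is generated by the fibre $\phi$ and the section $c$, with $\phi^2=c^2=0$ and $\phi\cdot c=1$. We write $c_1=a\phi+bc$. Then $b$ is even by our choice of parity, and $c_1^2=2ab$ is divisible by $4$. This proves the claim.

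The integral class $\kappa/4$ has degree $0$ on $f_0$, so it is a multiple of $p_0^*L$. It has degree $1$ on $f_1$. Hence $p_0^*L\cdot f_1=1$, that is $-K_Z=4L$.

\textit{Step 5: the contradiction.}
The weights of $L$ at $X_0$ and $X_1$ now differ by $1$. So there are no further fixed points, and $Y=Y_0=Y_1$. We conclude by a reflection argument in the spirit of \cite{OSWW}. Since $c_1(E_j)=0$, the cohomology ring of $Y$ has an automorphism which fixes $H_j$ and maps $\xi$ to $-\xi$. The composition of these two automorphisms fixes $\xi$ and maps $H_0$ to $H_0\pm8\xi$. From $H_0^{d+1}=0$ we get $(H_0+8a\xi)^{d+1}=0$ for all $a\in\ZZ$. This is impossible, because $H_0^d\cdot\xi>0$.
\end{proof}

\section{Classification}
\label{sec:class}
One case is not covered by sections~\ref{sec:linear} and \ref{sec:grass}. The first paragraph of the next proof follows \cite[Prop.~4.1]{GH}.

\begin{prop}
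\label{prop:two}
Let $n\leq3r-6$. If all facets of $X$ have codimension $2$, then one of them is a projective space.
\end{prop}
\begin{proof}
Assume the contrary. Then $X\not\cong\PP^n$, and $r+1\leq n$ gives $r\geq4$. Fix a vertex $v$ of $\Pi$ and consider the weights of $T$ on $N_v$, counted with multiplicity. For every facet $F\ni v$ the form $\lambda_F$ is non-zero on exactly two of them, and by lemma~\ref{lem:split} it takes the same value on both. These pairs are disjoint for different facets $F$ and $F'$. Otherwise $X_{F\cap F'}$ would be a divisor in $X_F$, and $X_F$ would be a projective space.

It follows that exactly $r$ facets contain $v$, and that the weights are of the form $\alpha_1,\alpha_1,\dots,\alpha_r,\alpha_r$. The $\alpha_i$ are a lattice basis, because the action is effective. So $\Pi$ is a smooth polytope. With $d=n-2r\geq0$ we have $\dim X_G=d+2\dim G$ for all faces $G$. In particular $r\geq6$.

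If $d=0$, then an edge gives a $\CC^*$-action on $\PP^2$ with weights $(1,1)$ and $(-1,-1)$ at two fixed points, and there is no such action. If $d=1$, then $X_v=\PP^1$, the bundle $N_v$ is split, and $U_v\cong N_v$ for weight reasons. This contradicts lemma~\ref{lem:split}. So $d\geq2$.

Every polytope of dimension at least $5$ has a triangle or a quadrilateral among its faces \cite{Kal}. Let $Z$ be the corresponding face of $X$, and let $i$ be the Fano index of $Z$. For an edge $e$ of this polygon let $\ell_e$ be its lattice length. Let $b_e$ be the self-intersection of the corresponding curve on the toric surface of the polygon, and write $\det N_{X_e/Z}=L^{c_e}$. A general orbit closure in $X_e$ has $L$-degree $\ell_e$. The non-zero weights at its two ends are those of the toric surface, each taken twice. Hence
$$c_e\ell_e=2b_e,\qquad i\ell_e=4+2b_e.$$
If two edges $e$ and $e'$ meet in $v$, then the normal bundle of $X_v$ in $X_e$ is the restriction of $N_{X_{e'}/Z}$.

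For a triangle all $b_e$ equal $1$ and all $\ell_e$ coincide. So $c_{e'}\ell_e=2$, which contradicts lemma~\ref{lem:triangle} applied to $X_e$.

For a quadrilateral the numbers $b_e$ are $0,b,0,-b$ with $b\geq0$, and $i\ell_e>0$ gives $b\leq1$. If $b=1$, then the edge with $b_e=-1$ shows $i\mid2$. The edge with $b_e=1$ has $\ell_e\mid2$ and $i\ell_e=6$, which is impossible. So $b=0$, and all $c_e$ vanish. Now the subgroup $\CC^*$ which fixes the faces of two opposite edges is a Hecke action on $Z$, and both of these faces carry Hecke actions. This contradicts theorem~\ref{thm:hecke}.
\end{proof}

\begin{thm}
\label{thm:main}
If $n\leq3r-6$, then $X$ is isomorphic to $\PP^n$, $Q^n$, $G(2,m)$ or $G(3,m)$.
\end{thm}
\begin{proof}
We use induction on $r$. From $r\leq n$ we get $r\geq3$, so all facets have dimension at least $2$. We may assume $X\not\cong\PP^n$. By lemma~\ref{lem:split} no facet is a divisor. Hence $n\geq r+1$ and $r\geq4$.

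A facet of codimension at least $3$ has dimension at most $3(r-1)-6$, so it is standard by induction. If it is not a projective space, then proposition~\ref{prop:quadric} or \ref{prop:grass} applies. Thus we may assume that every facet is a projective space or has codimension $2$.

By proposition~\ref{prop:two} some facet $X_F$ is a projective space. The action on it has rank $t=r-1\geq3$, and $N_F$ has rank at most $n-t\leq2t-3$. By proposition~\ref{prop:bundles} this bundle is split, of kernel type or of cokernel type. We conclude by lemma~\ref{lem:split}, proposition~\ref{prop:kernel} or proposition~\ref{prop:cokernel}, respectively.
\end{proof}

\section{Consequences and examples}
\label{sec:ex}
The automorphism groups of $Q^n$ and of $G(2,m)$, $m\geq4$, have rank $\lfloor n/2\rfloor+1$, where $n$ is the dimension. For $m\geq6$ the Grassmannian $G(3,m)$ has dimension $3m-9$, and its automorphism group has rank $m-1$. So theorem~\ref{thm:main} has the following consequences.

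\begin{cor}
Let $X$ be a smooth projective variety of dimension $n$ and Picard number $1$ which is not a projective space, a quadric or a Grassmannian $G(2,m)$. Then $\Aut(X)$ has rank at most $n/3+2$. Equality holds exactly for $X\cong G(3,m)$ with $m\geq6$.
\end{cor}

\begin{cor}
A smooth projective variety of Picard number $1$ with a torus action of complexity $c=n-r$ is standard as soon as $n\geq\frac32c+3$. In particular, if $n\geq12$ and $r\geq n/2$, then it is homogeneous.
\end{cor}

\begin{exmp}
For $r\geq3$ a general hyperplane section of $G(2,2r-1)$ is an odd symplectic Grassmannian \cite{Mi}. It is smooth of Picard number $1$ and dimension $n=4r-7$, it carries an action of rank $r$, and it is not homogeneous. The case $r=3$ shows that $n/3+2$ cannot be replaced by $n/3+1$ in the main theorem. For large $n$ these examples show that $r\geq n/4$ does not imply homogeneity. We do not settle the range between $n/4$ and $n/3$.
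\end{exmp}

\end{document}
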